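# A short proof of the positive frequency theorem for self-dual metrics on the four-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard determined which boundary data near the round three-sphere bound self-dual metrics, or self-dual Einstein metrics, on the four-ball. This proved LeBrun's positive frequency conjecture. We give a short proof without twistor theory. It uses explicit holomorphic solutions of the linearised equation, an integration by parts, the inverse function theorem, and an estimate for 1-forms on the flat ball.

## 1. Introduction

A conformal metric on the closed ball $B\subset\mathbb R^4$ induces on $S^3$ a metric $\gamma$ and a trace-free second fundamental form $Q$, defined up to $(\gamma,Q)\sim(w^2\gamma,wQ)$. Which pairs come from self-dual metrics, that is, metrics with $W^-=0$?

**Known results.** LeBrun [L1, L2] showed that real-analytic data bound a self-dual metric on a collar, which is conformally Einstein if $Q=0$. Einstein examples on the whole ball are due to Pedersen [P], Hitchin [H1] and LeBrun [L3], who stated the positive frequency conjecture. Hitchin [H2] derived an obstruction from the signature formula.

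Biquard [B] solved the problem near the round sphere. He showed that the data with self-dual and anti-self-dual fillings form transverse submanifolds. He also showed that the conformal infinities of self-dual and anti-self-dual Einstein metrics form submanifolds whose tangent spaces are complementary modulo diffeomorphisms.

His proof is the only one we know. It passes to a five-dimensional twistor CR manifold, constructs extremal discs, parametrises contactomorphisms in Folland–Stein spaces, and computes their action weight by weight. The condition $Q=0$ is not transverse to the fillable data, so the Einstein case needs a second deformation theory and a further vanishing theorem.

**What is new.** We prove the same theorem directly on the ball, in three steps.

1. Rotations of holomorphic tensors on $\mathbb C^2$ give explicit linearised self-dual metrics with any prescribed boundary data of non-negative helicity.
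2. The linearised signature formula shows that there are no other solutions, up to diffeomorphisms. The inverse function theorem then solves the conformal problem.
3. If the non-negative helicity part of $Q$ vanishes, an a priori estimate shows that $Q=0$ and that the metric is conformally Einstein. This removes the transversality problem.

The harmonic decomposition on $S^3$ is the one in [B], and step 2 is a linear form of the idea in [H2]. Our gauge and our use of $d^*+d^-$ with a spectral boundary condition [APS] parallel the work of Fine, Lotay and Singer [FLS] on hyperkähler triples. Step 3 uses Gover's description [G] of a Poincaré–Einstein metric as a parallel extension of the normal tractor of [BEG]. A formal version of "umbilic implies Einstein", for Bach-flat metrics, is in [BG]. No result of [B] is used.

## 2. Statement

Give $\mathbb R^4=\mathbb C^2$ the complex orientation. Let $e$ be the flat metric, $\gamma_0$ the round metric, $\iota:S^3\to B$ the inclusion, and $\rho=(r^2-1)/2$. A subscript $0$ on a tensor expression denotes its trace-free part. We write $\|\cdot\|_t$ for the Sobolev $H^t$ norm on $B$ or $S^3$.

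We freely use the trace theorem and the Dirichlet problem for strongly elliptic systems. We also use that, in dimension $n$, multiplication $H^a\times H^b\to H^c$ is bounded if $0\le c\le\min(a,b)$ and $a+b-c>n/2$.

### Helicity

Let $V_{m,j}$, $m\ge|j|$, be the irreducible representation of $SO(4)$ with highest weight $(m,j)$. Our convention is that $z_1,z_2$ have weights $(1,0),(0,1)$, so $\Lambda^\pm_{\mathbb C}=V_{1,\pm1}$. We call $j$ the *helicity*. In [B], $V_{m,j}$ is written $V^{m+j,m-j}$. Equivariant linear maps preserve helicity, and a reflection of $\mathbb R^4$ reverses it.

Frobenius reciprocity and the Clebsch–Gordan rule give
$$L^2(S^3;\mathrm{Sym}^p_0T^*S^3)_{\mathbb C}=\bigoplus_{|j|\le p\le m}V_{m,j}.\tag{1}$$
Write $\Omega=\bigoplus_{|j|\le1}\Omega_j$ for the real 1-forms on $S^3$, and $\Theta=\bigoplus_{|j|\le2}\Theta_j$ for the real trace-free symmetric 2-tensors, split by helicity. Symbols such as $\Theta_{\ge0}$ denote partial sums.

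The operators $\ell v=(\mathcal L_v\gamma_0)_0$ on vector fields and $\nabla_0^2$ on functions have injective symbols, hence closed ranges. Their kernels are the conformal Killing fields and the affine functions, which are the summands with $m\le1$. So (1) and Schur's lemma give
$$\operatorname{im}\ell=\Theta_{-1}\oplus\Theta_0\oplus\Theta_1,\qquad \operatorname{im}\nabla^2_0=\Theta_0,\qquad \ker\operatorname{div}=\Theta_{-2}\oplus\Theta_2.\tag{2}$$
Since $\operatorname{div}\ell$ is elliptic with kernel $\ker\ell$, we also have
$$\|q\|_{3/2}\le C\|\operatorname{div}q\|_{1/2}\qquad\text{for }q\in\operatorname{im}\ell.\tag{3}$$

### Boundary data

Fix a real number $s\ge4$. A conformal class near $[e]$ has a unique representative $e+h$ with $h$ in $E=H^s(B;\mathrm{Sym}^2_0\mathbb R^4)$.

Scale a pair $(\gamma,Q)$ so that $\gamma=\gamma_0+\tau$ with $\tau\in\Theta$. Let $q$ be the $\gamma_0$-trace-free part of the scaled $Q$; it determines $Q$. Then $(\tau,q)$ is a chart on boundary data, with values in
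$$Z=H^{s-1/2}(\Theta)\times H^{s-3/2}(\Theta).$$
Let $\beta(h)\in Z$ be the data of $e+h$. The map $\beta$ is analytic near $0$.

Fix a small $\varepsilon>0$ and put
$$\mathcal B_\pm=\{\beta(h):\ \|h\|_s<\varepsilon,\ W^\mp(e+h)=0\}.$$
Let $\mathcal M_\pm$ be the set of $\tau$ such that $[\gamma_0+\tau]$ is the conformal infinity of an Einstein metric $\sigma^{-2}(e+h)$. Here $h$ is as in the definition of $\mathcal B_\pm$, and $\sigma\in H^s$ is a boundary defining function. As in [B], fillings are thus small deformations of the standard one. Finally put
$$T_+=\Theta_{\ge-1}\times\Theta_{\ge0},\qquad T_-=\Theta_{\le1}\times\Theta_{\le0},\qquad \Sigma=\{(\tau,q):\operatorname{div}\tau=0\}.$$

**Theorem.** *For sufficiently small $\varepsilon$, the following hold near the round data.*

**(a)** *$\mathcal B_\pm$ is the graph of an analytic map $F_\pm:T_\pm\to T_\pm^\perp$ with $F_\pm(0)=0$ and $dF_\pm(0)=0$. The conformal filling is unique up to diffeomorphisms fixing $S^3$ pointwise. Smooth data in $\mathcal B_\pm$ have fillings that are smooth up to the boundary.*

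**(b)** *$\mathcal B_+$ and $\mathcal B_-$ are transverse. Their intersection consists of the data induced by deformations of $S^3$ in flat $\mathbb R^4$.*

**(c)** *$\tau\in\mathcal M_\pm$ if and only if $(\tau,0)\in\mathcal B_\pm$. The sets $\mathcal M_+$ and $\mathcal M_-$ are the graphs of analytic maps $G_+:\Theta_{\ge-1}\to\Theta_{-2}$ and $G_-:\Theta_{\le1}\to\Theta_2$, with $G_\pm(0)=0$ and $dG_\pm(0)=0$.*

**(d)** *In the slice $\Sigma$, the sets $\mathcal B_+$ and $\mathcal B_-$ cut out transverse submanifolds with tangent spaces $\Theta_2\times\Theta_{\ge0}$ and $\Theta_{-2}\times\Theta_{\le0}$. In $\ker\operatorname{div}$, the sets $\mathcal M_+$ and $\mathcal M_-$ cut out submanifolds with complementary tangent spaces $\Theta_2$ and $\Theta_{-2}$.*

**(e)** *(Positive frequency conjecture.) Every metric $\gamma$ near $\gamma_0$ can be written $\gamma=\gamma_-+\gamma_0+\gamma_+$, where $\gamma_0+\gamma_+$ is the conformal infinity of a self-dual Einstein metric and $\gamma_0+\gamma_-$ is that of an anti-self-dual one. If $\gamma$ is smooth, so are $\gamma_\pm$ and the compactified fillings.*

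The space $\Sigma$ is the standard slice for the diffeomorphism group [FM]. It is the local model for the quotient by the reduced group $\mathrm{Diff}_0S^3$ in [B]. So the theorem contains Théorèmes 0.5, 0.6, 9.3, 10.1 and Corollaire 0.7 of [B].

Biquard reaches those results through a circle-action criterion on the twistor CR manifold (Théorèmes 0.3 and 0.4). Here it is replaced by the graph equation in (a), which is necessary and sufficient for both filling problems. We do not reprove his statements about CR manifolds, or his separate theorem in higher dimensions.

By reflection, it suffices to treat $\mathcal B_+$ and $\mathcal M_+$ in (a) and (c).

## 3. The linear problem

Let $D_\pm$ be the linearisations of $W^\pm$ at $e$, let $b=d\beta(0)$, and put $LX=(\mathcal L_Xe)_0$. Let $\mathcal X$ be the space of $H^{s+1}$ vector fields on $B$, and $\mathcal X_0$ the subspace vanishing on $S^3$. For a symmetric tensor $\phi$ on $B$ put $\phi^\top=(\iota^*\phi)_0$.

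The first component of $b(h)$ is $h^\top$. The usual variation formulas for the second fundamental form give
$$b(h)=\big(0,\tfrac12(\partial_rh)^\top\big)\qquad\text{if }h|_{S^3}=0,\tag{4}$$
$$b(LX)=(\ell v,-\nabla_0^2f)\qquad\text{if }X|_{S^3}=v+f\partial_r,\ v\text{ tangent}.\tag{5}$$
By (2) and (5),
$$b(L\mathcal X)=T_+\cap T_-.\tag{6}$$

We regard a symmetric 2-tensor as a double form of bidegree $(1,1)$, with exterior derivatives $d_1,d_2$ in its two slots. The product of two such forms is the Kulkarni–Nomizu product. Up to a constant, the linearised curvature is $d_1d_2h$, and $D_\pm h$ is its component in $\mathrm{Sym}^2_0\Lambda^\pm$. We write $d^\pm\phi$ for the $\Lambda^\pm$ part of $d_1\phi$.

**Lemma 1.** *After multiplying $D_\pm$ by a common constant, the following hold.*

1. *$D_\pm D_\pm^*=\Delta^2$ and $D_+^*D_+=D_-^*D_-$. The last operator equals $\Delta^2$ on divergence-free tensors.*
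2. *If $d^-\phi=0$, then $D_-\phi=D_-(\rho\phi)=0$.*
3. *On $E$, $\ker D_+\cap\ker D_-=L\mathcal X$.*

*Proof.* 1. At a unit covector $\xi$, completed to an orthonormal basis by $\theta^1,\theta^2,\theta^3$, the symbol of $d_1d_2$ is
$$h\mapsto\sum h_{ab}\,(\xi\wedge\theta^a)\otimes(\xi\wedge\theta^b).$$
The projections of the $\xi\wedge\theta^a$ to $\Lambda^\pm$ form an orthogonal basis of vectors of equal length. So, up to a constant and an isometry of the target, both $D_+$ and $D_-$ have as symbol the orthogonal projection $p_\xi$ onto $\mathrm{Sym}^2_0(\xi^\perp)$. This gives the first two identities. The third follows from
$$|\xi|^4p_\xi h=|\xi|^4h-|\xi|^2(\xi\otimes h\xi+h\xi\otimes\xi)+\tfrac13h(\xi,\xi)(2\xi\otimes\xi+|\xi|^2e).$$

2. We have $d_1\phi\in\Lambda^+\otimes\Lambda^1$ and, by symmetry, $d_2\phi\in\Lambda^1\otimes\Lambda^+$. Hence $D_-\phi=0$. Since $d_1d_2\rho=e$,
$$d_1d_2(\rho\phi)=\rho\,d_1d_2\phi+d_1\rho\cdot d_2\phi+d_2\rho\cdot d_1\phi+e\cdot\phi.$$
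Each of the first three terms is self-dual in at least one slot, and the last has no Weyl part.

3. Clearly $D_\pm L=0$. If $D_\pm h=0$, then $d_1d_2h=e\cdot P$ for a symmetric $P\in H^{s-2}$. Applying $d_1$ gives $e\cdot d_1P=0$, which in dimension four forces $d_1P=0$. The Poincaré lemma, used twice, gives $P=\nabla^2f$ with $f\in H^s$. Then $d_1d_2(h-fe)=0$, so $h-fe=\mathcal L_Xe$ by Saint-Venant's lemma. The second derivatives of $X$ are linear combinations of first derivatives of $\mathcal L_Xe$. So $X\in H^{s+1}$, and $h=LX$. ∎

The next lemma is the analogue of extending $e^{im\theta}$, $m\ge0$, to the function $z^m$ on the disc.

**Lemma 2.** *For $t\ge1$ there are bounded equivariant operators*
$$K:H^{t-1/2}(\Omega_{\ge0})\to H^t(B;\Lambda^1),\qquad K:H^{t-1/2}(\Theta_{\ge0})\to H^t(B;\mathrm{Sym}^2_0\mathbb R^4)$$
*such that $\phi=K\tau$ satisfies*
$$\phi^\top=\tau,\qquad\Delta\phi=0,\qquad\operatorname{div}\phi=0,\qquad d^-\phi=0.$$

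*Proof.* Let $p\in\{1,2\}$ and $\alpha=z_1dz_2-z_2dz_1$. For $0\le j\le p\le m$, consider the symmetric tensor
$$\phi_{m,j}=z_1^{m-p}\,\alpha^j\,(dz_1)^{p-j}.$$
The factors $z_1$, $dz_1$ and $\alpha$ are highest weight vectors, of weights $(1,0)$, $(1,0)$ and $(1,1)$. So $\phi_{m,j}$ generates an irreducible space $U_{m,j}\cong V_{m,j}$ of polynomial tensors.

Being holomorphic, $\phi_{m,j}$ is trace-free, harmonic and divergence-free. It satisfies $d^-\phi_{m,j}=0$ because $\Lambda^{2,0}\subset\Lambda^+_{\mathbb C}$. These properties are linear and invariant, so they hold on all of $U_{m,j}$.

At each point of $S^3$, the map $\phi\mapsto\phi^\top$ is injective on $\mathrm{Sym}^p\Lambda^{1,0}$. Indeed, a complex-multilinear form that vanishes on a real hyperplane is zero. And if $p=2$ and $\iota^*\phi=c\gamma_0$, choose $u\neq0$ with $u$ and $iu$ both tangent; then $\phi(iu,iu)=-\phi(u,u)$ gives $c=0$.

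Hence $\|\phi\|_{L^2(S^3)}\le C\|\phi^\top\|_{L^2(S^3)}$ for $\phi=\phi_{m,j}$, with $C$ independent of $m,j$. By Schur's lemma the same inequality holds on $U_{m,j}$, and $\top$ maps $U_{m,j}$ isomorphically onto the summand $V_{m,j}$ of (1). Define $K$ on that summand as the inverse.

On any homogeneous bundle over $S^3$ the Casimir operator is elliptic, so $\|u\|_t^2\asymp\sum(1+m)^{2t}\|u_{m,j}\|_0^2$, where $u_{m,j}$ are the isotypic components. Thus $\tau\mapsto K\tau|_{S^3}$ is bounded on $H^{t-1/2}$. Harmonic extension is bounded from $H^{t-1/2}(S^3)$ to $H^t(B)$. Finally, take real parts. ∎

**Lemma 3.** *The quantity $J(h)=\|D_+h\|_0^2-\|D_-h\|_0^2$ depends only on $b(h)$.*

*Proof.* $J$ is unchanged when we add $LX$ to $h$. It is also unchanged when we add an element of $H^2_0(B)$, by integration by parts and $D_+^*D_+=D_-^*D_-$. So it suffices to show $\ker b\subset L\mathcal X_0+H_0^2$.

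At a boundary point, the kernel of $\top$ on $\mathrm{Sym}_0^2\mathbb R^4$ consists of the tensors $m(u)=(dr\otimes u+u\otimes dr)_0$, $u\in\mathbb R^4$. Let $b(h)=0$. Then $h|_{S^3}=m(u_1)$ for some $u_1$. Choose $X_1\in\mathcal X_0$ with $\partial_rX_1=u_1$ on $S^3$. Then $h_1=h-LX_1$ vanishes on $S^3$, and $b(h_1)=0$ by (5).

By (4), $\partial_rh_1=m(u_2)$ on $S^3$ for some $u_2$. Choose $X_2\in\mathcal X_0$ with $\partial_rX_2=0$ and $\partial_r^2X_2=u_2$ on $S^3$. Then $h_1-LX_2\in H_0^2$. ∎

**Proposition 4.** *The operator $D_-:E\to H^{s-2}$ is onto. Moreover*
$$b(\ker D_-)=T_+,\qquad\ker D_-\cap\ker b=L\mathcal X_0.$$

*Proof.* To solve $D_-h=w$, solve $\Delta^2u=w$ with $u\in H^{s+2}$ and take $h=D_-^*u$.

Let $(\tau,q)\in Z$ have both components in $\Theta_{\ge0}$. By equivariance, $b(K\tau)=(\tau,q')$ with $q'\in\Theta_{\ge0}$. Put
$$h=K\tau+2\rho K(q-q').$$
The second term vanishes on $S^3$. Its Laplacian lies in $H^{s-2}$, because $K(q-q')\in H^{s-1}$ is harmonic. So $h\in H^s$. Lemma 1 and (4) give $D_-h=0$ and $b(h)=(\tau,q)$. Together with (6), this proves $T_+\subset b(\ker D_-)$. By reflection, all data of helicity $\le0$ lie in $b(\ker D_+)$.

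Now let $D_-h=0$, and split $b(h)=z_1+z_2$ into parts of helicity $\ge0$ and $<0$. Choose $h_1\in\ker D_-$ and $h_2\in\ker D_+$ with $b(h_i)=z_i$. Lemma 3 gives
$$\|D_+(h-h_1)\|_0^2=J(h-h_1)=J(h_2)=-\|D_-h_2\|_0^2.$$
Both sides therefore vanish, and $h-h_1\in L\mathcal X$ by Lemma 1. Hence $b(h)\in T_+$ by (6).

If $b(h)=0$, we may take $h_1=0$, so $h=LX$. In (5), $f$ is then affine and $v$ is conformal Killing. Subtracting a dilation and a translation from $X$ makes $f=0$. Subtracting an infinitesimal Möbius transformation of the ball then makes $v=0$. Neither step changes $LX$, so $h\in L\mathcal X_0$. The reverse inclusion follows from (5). ∎

## 4. Conformal fillings

Let $E_0=\{h\in E:\operatorname{div}h=0\}$. The operator $\operatorname{div}L=\Delta+\frac12\nabla\operatorname{div}$, where $\Delta=\sum\partial_i^2$, is an isomorphism $\mathcal X_0\to H^{s-1}$, since its Dirichlet problem is coercive. Hence
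$$E=E_0\oplus L\mathcal X_0.\tag{7}$$

**Lemma 5.** *For small $h\in E$ there is an $H^{s+1}$ diffeomorphism $\psi$ of $B$, fixing $S^3$ pointwise, with $[\psi_*(e+h)]=[e+h']$, where $h'\in E_0$ and $\|h'\|_s\le C\|h\|_s$.*

*Proof.* For small $X\in\mathcal X_0$, the map $\psi=\mathrm{id}+X$ is a diffeomorphism of $B$. The matrix function $k=h'\circ\psi$ is
$$k=\frac{4M}{\operatorname{tr}M}-e,\qquad M=(d\psi)^{-T}(e+h)(d\psi)^{-1}.$$
By the chain rule,
$$(\operatorname{div}h')_i\circ\psi=\sum_{j,l}\big((d\psi)^{-1}\big)^l_j\,\partial_lk_{ij}.$$
The right side involves no composition with $\psi$, and is an analytic map $E\times\mathcal X_0\to H^{s-1}$. Its derivative in $X$ at the origin is $-\operatorname{div}L$. The implicit function theorem gives a zero $X$ with $\|X\|_{s+1}\le C\|h\|_s$. Finally, composition with $H^{s+1}$ diffeomorphisms near the identity is uniformly bounded on $H^s$ (see [IKT]). This bounds $h'=k\circ\psi^{-1}$. ∎

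**Proof of (a).** Let $\mathcal W(h)$ be the Euclidean orthogonal projection of $W^-(e+h)$ to $\mathrm{Sym}^2_0\Lambda^-_e$. For small $h$ it vanishes exactly when $e+h$ is self-dual. It has the form
$$\mathcal W(h)=D_-h+c_1(h)\partial^2h+c_2(h)(\partial h,\partial h),\qquad c_1(0)=0,$$
with analytic coefficients, so it is an analytic map into $H^{s-2}$. Let $\pi$ be the projection of $Z$ onto $T_+$, and consider
$$\Phi=(\mathcal W,\pi\beta):E_0\to H^{s-2}\times T_+.$$
By Proposition 4 and (7), its derivative $(D_-,\pi b)$ at $0$ is an isomorphism. So $\Phi$ has an analytic local inverse. For small $z\in T_+$ put
$$h(z)=\Phi^{-1}(0,z),\qquad F_+(z)=\beta(h(z))-z\in T_+^\perp.$$
Then $dF_+(0)=0$, because $b(\ker D_-)=T_+$. Near $0$, the graph of $F_+$ lies in $\mathcal B_+$.

Conversely, let $e+h$ be self-dual with $\|h\|_s<\varepsilon$. The tensor $h'$ of Lemma 5 defines a self-dual metric with the same boundary data. So $h'=h(\pi\beta(h))$, and $\beta(h)$ lies on the graph. This also proves uniqueness.

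It remains to prove smoothness. A section of a homogeneous bundle over $S^3$ is smooth exactly when its $SO(4)$-orbit map into $H^t$ is smooth. Therefore:

> (∗) A smooth equivariant map between invariant open sets of Sobolev sections over $S^3$ takes $C^\infty$ sections to $C^\infty$ sections.

The map $z\mapsto h(z)$ is equivariant. So for smooth $z$, the tensor $h=h(z)$ has smooth Dirichlet data $h|_{S^3}$ and $\partial_rh|_{S^3}$. Applying $D_-^*$ to $\mathcal W(h)=0$ and using Lemma 1, we get
$$\Delta^2h+D_-^*\big(c_1(h)\partial^2h\big)=-D_-^*\big(c_2(h)(\partial h,\partial h)\big).$$
This is a strongly elliptic system in divergence form, since $c_1(h)$ is small. Schauder regularity for its Dirichlet problem [M, §6.4] shows that $h\in C^{k,\theta}(B)$ implies $h\in C^{k+1,\theta}(B)$, for $k\ge1$ and $0<\theta<1$. Since $H^4\subset C^{1,\theta}$, the tensor $h$ is smooth. ∎

**Proof of (b).** Since $T_++T_-=Z$, the intersection is transverse, and is a manifold with tangent space $T_+\cap T_-$. Send a small $X\in\mathcal X$ to the data of the flat metric $(\mathrm{id}+X)^*e$. This is an analytic map into $\mathcal B_+\cap\mathcal B_-$. Its derivative $bL$ is onto by (6), so its image contains a neighbourhood of $0$ in the intersection. Every small $H^{s+1/2}$ deformation of $S^3$ in $\mathbb R^4$ arises from such an $X$, by the trace theorem. ∎

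## 5. Einstein fillings

Let $\Pi$ be the projection of $\Omega$ onto $\Omega_{\ge0}$. In this section $d^*$ and $d^\pm$ always refer to the flat metric.

**Lemma 6.** *For $t\ge1$, every 1-form $a\in H^t(B)$ with $d^*a=0$ satisfies*
$$\|a\|_t\le C\big(\|d^-a\|_{t-1}+\|\Pi\iota^*a\|_{t-1/2}\big).$$

*Proof.* By the open mapping theorem, it suffices to show that $a\mapsto(d^*a,d^-a,\Pi\iota^*a)$ is a bijection from $H^t$ to $H^{t-1}\times H^{t-1}\times H^{t-1/2}(\Omega_{\ge0})$.

For a function $u$ and an anti-self-dual form $\eta$, the form $a=du+d^*\eta$ has $d^*a=-\Delta u$ and $d^-a=-\frac12\Delta\eta$. So the first two components can be prescribed. Lemma 2 then corrects the third.

Suppose all three components vanish. Then $\iota^*a\in\Omega_{-1}$. The reflection of Lemma 2 gives $a'$ with $d^+a'=0$ and $\iota^*a'=\iota^*a$. By Stokes' theorem,
$$\|da\|_0^2+\|da'\|_0^2=\int_Bd(a-a')\wedge d(a+a')=0.$$
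So $a=du$ with $u$ harmonic. Then $\iota^*a\in\Omega_0\cap\Omega_{-1}=0$. Thus $u$ is constant on $S^3$, and $a=0$. ∎

**Proposition 7.** *Let $g=e+h$ be self-dual, with $h\in E$ and $\delta=\|h\|_4$ sufficiently small. Write $\beta(h)=(\tau,q)$. If $q\in\Theta_{<0}$, then $q=0$, and $\sigma^{-2}g$ is Einstein for a defining function $\sigma\in H^s$. If $g$ is smooth, so is $\sigma$.*

*Proof.* We write $\lesssim$ for inequalities with constants independent of $h$.

*The tractor connection.* Let $P=\frac12(\mathrm{Ric}-\frac16\mathrm{Scal}\,g)$ be the Schouten tensor. On triples $I=(\sigma,\mu,\lambda)$, where $\sigma,\lambda$ are functions and $\mu$ is a 1-form, define the connection
$$\nabla^A_iI=\big(\partial_i\sigma-\mu_i,\ \ \nabla_i\mu_k+\sigma P_{ik}+\lambda g_{ik},\ \ \partial_i\lambda-P_i{}^k\mu_k\big).$$
Commuting derivatives gives its curvature [BEG]:
$$R^A_{ij}I=\big(0,\ \ W_{ijk}{}^l\mu_l+\sigma C_{ijk},\ \ -C_{ij}{}^k\mu_k\big).$$
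Here $C_{ijk}=\nabla_iP_{jk}-\nabla_jP_{ik}$, which equals $\nabla^lW_{ijlk}$ by the Bianchi identity. Since $W^-=0$, the 2-form $R^A$ is self-dual for $g$.

In Cartesian components, write $\nabla^A=d+A$ and $A=A_0+A'$, where
$$A_0I=\Big(-\sum\mu_kdx^k,\ \ (\lambda\,dx^k)_{k=1}^4,\ \ 0\Big)$$
is the value for $h=0$. Then $\|A'\|_2\lesssim\delta$. The variable $\lambda$ occurs in $A'I$ only through $\lambda h$.

*A Dirichlet problem.* Let $\nu$ be the outward unit normal for $g$, and let $\gamma=\iota^*g$. Write the second fundamental form as $Q+\kappa\gamma$. We solve
$$d^*(dI+AI)=0,\qquad I|_{S^3}=(0,\nu^\flat,-\kappa).$$
For $A=A_0$ the system is triangular with Laplacians on the diagonal. So it defines an isomorphism $H^3(B)\to H^1(B)\times H^{5/2}(S^3)$, and this persists for small $\delta$. The solution $I$ is $H^3$-close to $(\rho,d\rho,-1)$, the solution for $h=0$.

Write $a=\nabla^AI=(a_0,a_1,\dots,a_4,a_5)$. These are six coclosed 1-forms of class $H^2$. Put
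$$n=\sum_{k=0}^4\|a_k\|_2+\|a_5\|_1.$$
We shall prove $n\lesssim\delta n$. Below, $k$ ranges over $1,\dots,4$.

*Interior estimates.* The form $da+A\wedge a=R^AI$ is self-dual for $g$. The anti-self-dual projections for $g$ and $e$ differ by $O(\delta)$ in $H^4$. Also $\|A'\wedge a\|_1\lesssim\delta n$, since $H^2\cdot H^2\subset H^1$ and $H^4\cdot H^1\subset H^1$. The form of $A_0$ therefore gives
$$\|d^-a_5\|_0\lesssim\delta n,\qquad \|d^-a_k\|_1\lesssim\delta n+\|a_5\|_1,\qquad \|d^-a_0\|_1\lesssim\delta n+\sum_{k=1}^4\|a_k\|_1.\tag{8}$$

*Boundary values.* Differentiating the boundary condition along $S^3$ gives
$$\iota^*a_0=0,\qquad\iota^*a_k=Q(\cdot,v_k),\qquad \iota^*a_5=-d\kappa-P(\nu,\cdot)=-\tfrac12\operatorname{div}_\gamma Q.$$
Here $v_k$ is the $g$-tangential part of $\partial_k$, and the last equality is the Codazzi equation. For tangent vectors $u,v$ we have $Q(u,v)=\sum v^ka_k(u)$, so $\|q\|_{3/2}\lesssim n$ by the trace theorem.

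The tensor $Q$ is obtained from $q$ by a bundle map that is $O(\delta)$-close to the inclusion in $H^{7/2}$. Hence, with $\partial_k^\top$ the Euclidean tangential part of $\partial_k$,
$$\|\iota^*a_5+\tfrac12\operatorname{div}q\|_{1/2}\lesssim\delta n,\qquad \|\iota^*a_k-q(\cdot,\partial_k^\top)\|_{3/2}\lesssim\delta n.\tag{9}$$

*Three applications of Lemma 6.* First, $q$ has negative helicity, so $\Pi\operatorname{div}q=0$. Lemma 6, (8) and (9) give
$$\|a_5\|_1\lesssim\delta n.$$

By (9) again, $\|\operatorname{div}q\|_{1/2}\lesssim\delta n$. Write $q=q_{-1}+q_{-2}$ with $q_j\in\Theta_j$. Then (2) and (3) give $\|q_{-1}\|_{3/2}\lesssim\delta n$. The representation $V_{m,-2}\otimes\mathbb C^4$ contains only helicities $-3,-2,-1$, so $\Pi\big(q_{-2}(\cdot,\partial_k^\top)\big)=0$. Hence $\|\Pi\iota^*a_k\|_{3/2}\lesssim\delta n$, and Lemma 6 with (8) gives
$$\|a_k\|_2\lesssim\delta n.$$

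Finally $\iota^*a_0=0$, so Lemma 6 with (8) gives $\|a_0\|_2\lesssim\delta n$.

*Conclusion.* We have shown $n\lesssim\delta n$, so $n=0$ for small $\delta$. Thus $q=0$ and $I$ is parallel. In particular $\mu=d\sigma$ and $(\nabla^2\sigma+\sigma P)_0=0$. The conformal change formula
$$\mathrm{Ric}_0(\sigma^{-2}g)=2\sigma^{-1}(\nabla^2\sigma+\sigma P)_0\tag{10}$$
shows that $\sigma^{-2}g$ is Einstein. The function $\sigma$ vanishes on $S^3$ and is $C^1$-close to $\rho$, so up to sign it is a defining function. The equations $dI=-AI$ and $d\sigma=\mu$ give the stated regularity. ∎

## 6. End of the proof

**Proof of (c).** If $\sigma^{-2}g$ is Einstein, (10) shows that $\nabla^2\sigma$ is a multiple of $g$ along $\{\sigma=0\}$. So $Q=0$. Conversely, if $(\tau,0)\in\mathcal B_+$, then $\tau\in\mathcal M_+$ by Proposition 7.

Now let $\tau\in\Theta_{\ge-1}$ be small. Since $T_+^\perp=\Theta_{-2}\times\Theta_{<0}$, the point $(\tau,0)+F_+(\tau,0)$ of $\mathcal B_+$ has second component in $\Theta_{<0}$. By Proposition 7 that component is zero. So $F_+(\tau,0)=(G_+(\tau),0)$ for an analytic map $G_+$, and $\mathcal B_+\cap\{q=0\}$ is exactly its graph. ∎

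**Proof of (d).** The first component of $F_\pm$ takes values in $\Theta_{\mp2}\subset\ker\operatorname{div}$. So $\mathcal B_\pm\cap\Sigma$ is the graph of $F_\pm$ over $T_\pm\cap\Sigma$. Likewise $\mathcal M_\pm\cap\ker\operatorname{div}$ is the graph of $G_\pm$ over $\Theta_{\pm2}$. The tangent spaces are read off from (2).

A small diffeomorphism of $S^3$ extends to a small diffeomorphism of $B$. So the germs of $\mathcal B_\pm$ and $\mathcal M_\pm$ are invariant, and these intersections with the slice represent their quotients. ∎

**Proof of (e).** The map
$$\Theta_{\ge-1}\oplus\Theta_{-2}\to\Theta,\qquad(u,v)\mapsto\big(u+G_+(u)\big)+\big(v+G_-(v)\big)$$
has the identity as its derivative at $0$. So every small $\tau$ is a sum $\tau_++\tau_-$ with $\tau_\pm\in\mathcal M_\pm$. The local inverse is equivariant, so by (∗) the $\tau_\pm$ are smooth if $\tau$ is. Their fillings are then smooth by (a) and Proposition 7.

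Given $\gamma$, write $\gamma+\gamma_0=w(2\gamma_0+\tau)$ with $w>0$ and $\tau\in\Theta$. The tensors $\gamma_\pm=w(\gamma_0+\tau_\pm)-\gamma_0$ give the required decomposition. ∎

**Remark.** In [B, §10], $\mathcal M_+$ is defined as $\mathcal B_+\cap\{Q=0\}$, in agreement with (c). The introduction of [B] instead asks that the Graham–Lee filling [GL] be self-dual. For $s>4$ this gives the same germ. Our Einstein metric is the Graham–Lee filling, by the local uniqueness of the latter. Conversely, Lee's construction [Lee] gives that filling a compactification $C^{2,\theta}$-close to $e$, hence $H^t$-close for some $t>2$. The proof of the graph statement in (a) uses only $s>2$, and by local uniqueness the map $F_+$ for the index $t$ restricts to the one for $s$. So if the Graham–Lee filling of $\tau$ is self-dual, then $(\tau,0)\in\mathcal B_+$.

## References

- [APS] M. F. Atiyah, V. K. Patodi, I. M. Singer, *Spectral asymmetry and Riemannian geometry I*, Math. Proc. Cambridge Philos. Soc. 77 (1975).
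- [BEG] T. N. Bailey, M. G. Eastwood, A. R. Gover, *Thomas's structure bundle for conformal, projective and related structures*, Rocky Mountain J. Math. 24 (1994).
- [B] O. Biquard, *Métriques autoduales sur la boule*, Invent. Math. 148 (2002). Numbering follows arXiv:math/0010188.
- [BG] S. Blitz, A. R. Gover, *Conformal hypersurface invariants and Bach-type boundary problems*, arXiv:2511.02072.
- [FLS] J. Fine, J. D. Lotay, M. Singer, *The space of hyperkähler metrics on a 4-manifold with boundary*, arXiv:1603.08170.
- [FM] A. E. Fischer, J. E. Marsden, *The manifold of conformally equivalent metrics*, Canad. J. Math. 29 (1977).
- [G] A. R. Gover, *Conformal Dirichlet–Neumann maps and Poincaré–Einstein manifolds*, arXiv:0710.2585.
- [GL] C. R. Graham, J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991).
- [H1] N. J. Hitchin, *Twistor spaces, Einstein metrics and isomonodromic deformations*, J. Differential Geom. 42 (1995).
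- [H2] N. J. Hitchin, *Einstein metrics and the eta-invariant*, Boll. Un. Mat. Ital. B (7) 11 (1997).
- [IKT] H. Inci, T. Kappeler, P. Topalov, *On the regularity of the composition of diffeomorphisms*, Mem. Amer. Math. Soc. 226 (2013).
- [L1] C. LeBrun, *$\mathcal H$-space with a cosmological constant*, Proc. Roy. Soc. London A 380 (1982).
- [L2] C. LeBrun, *Foliated CR manifolds*, J. Differential Geom. 22 (1985).
- [L3] C. LeBrun, *On complete quaternionic-Kähler manifolds*, Duke Math. J. 63 (1991).
- [Lee] J. M. Lee, *Fredholm operators and Einstein metrics on conformally compact manifolds*, arXiv:math/0105046.
- [M] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.
- [P] H. Pedersen, *Einstein metrics, spinning top motions and monopoles*, Math. Ann. 274 (1986).
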